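# Loops and higher families of Clifford unitaries in all lattice and qudit dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiko and Hu classified loops of translation-invariant Clifford circuits up to algebraic homotopy, for qudits of odd prime dimension on $\mathbb Z^d$ with $d\le 4$. They predicted a group of order two for qubits in $d=4$. We classify loops for every $d$ and every qudit dimension $n\ge2$, and we compute all homotopy groups of the stable group of Clifford unitaries. The qubit prediction is false: the qubit Lagrangian Grassmannian is simply connected for every $d$, and the missing Arf classes reappear two degrees higher. After coarse-graining, the Grassmannians form an $\Omega$-spectrum in $d$ if and only if $n$ is odd.

## 1. Results

### Setting

Let $A$ be a commutative ring with involution, and write $u^*$ for the conjugate transpose. Put
$$\eta=\begin{pmatrix}0&1_N\\0&0\end{pmatrix},\qquad \lambda=\eta-\eta^*,\qquad U_N(A)=\{u\in GL_{2N}(A):u^*\lambda u=\lambda\}.$$
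Let $\mathrm{Lag}_N(A)$ be the set of direct summands $\Lambda\subset A^{2N}$ with $\Lambda=\Lambda^\perp$, based at $A^N\oplus0$. Dropping the index $N$ means taking the colimit over $N$.

Let $\Gamma=\mathbb Z^d$ and $R=(\mathbb Z/n)[\Gamma]=(\mathbb Z/n)[x_1^{\pm1},\dots,x_d^{\pm1}]$, with $\bar x_i=x_i^{-1}$. Then $U(R)$ is the stable group of translation-invariant Clifford quantum cellular automata (QCA) on $n$-dimensional qudits, modulo Pauli conjugations.

Put $R[\Delta^q]=R[t_0,\dots,t_q]/(\sum t_i-1)$, with $\bar t_i=t_i$. We study the Karoubi–Villamayor simplicial sets
$$\mathcal U(d,n)=U(R[\Delta^\bullet]),\qquad \mathcal L(d,n)=\mathrm{Lag}(R[\Delta^\bullet]).$$
The group $\pi_1\mathcal L(d,n)$ is the group of algebraic homotopy classes of loops defined in [GH]. The reduced group is
$$\Omega\mathfrak C(d,n)=\operatorname{coker}\big(\pi_1\mathcal L(0,n)\to\pi_1\mathcal L(d,n)\big).$$
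Section 2 checks that these agree with the definitions in [GH].

For odd $p$, the Witt group $W(\mathbb F_p)$ is $(\mathbb Z/2)^2$ if $p\equiv1 \pmod 4$ and $\mathbb Z/4$ if $p\equiv3\pmod4$.

### Previous results

Geiko and Hu [GH] proved, for odd primes $p$, that $\Omega\mathfrak C(d,p)=0$ for $d\le3$ and $\Omega\mathfrak C(4,p)\cong W(\mathbb F_p)$. In their discussion they expect $\Omega\mathfrak C(4,2)$ to be the Witt group $\mathbb Z/2$ of symmetric forms over $\mathbb F_2$.

Individual Clifford QCA modulo circuits and shifts were classified by Haah [Ha] for prime qudits. Yang [Y] treats arbitrary qudits on general metric spaces, and Geiko and Shuklin [GS] classify invertible stabilizer codes. Spectra of general QCA, which are different objects from ours, are constructed in [JY, Lu]. To my knowledge, [GH] remains the best result on the groups considered here, and the qubit case was open.

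### New results

**Theorem A (loops).** Put $b(d)=\binom d4+\binom d8+\binom d{12}+\cdots$. For all $d\ge0$ and $n\ge2$,
$$\pi_1\mathcal L(d,n)\cong\bigoplus_{p\mid n,\ p\text{ odd}}\Big(\mathbb F_p^\times\oplus W(\mathbb F_p)^{b(d)}\Big),\qquad \Omega\mathfrak C(d,n)\cong\bigoplus_{p\mid n,\ p\text{ odd}}W(\mathbb F_p)^{b(d)},$$
where $p$ runs over primes. The space $\mathcal L(d,2^r)$ is connected and simply connected. For $d\ge1$,
$$\pi_2\mathcal L(d,2^r)\cong(\mathbb Z/2)^{2^{d-1}-d}.$$

In particular $\Omega\mathfrak C(4,2)=0$, contrary to the expectation in [GH].

For the general theorem we define coefficient groups $g_i(p)$ and $\ell_i(p)$, for $i\in\mathbb Z$. For odd $i>0$ write $C_i=\mathbb Z/(p^{(i+1)/2}-1)$. For $i>0$ and $p$ odd, the groups are:

| $i \bmod 8$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 0 |
|---|---|---|---|---|---|---|---|---|
| $g_i(p)$ | 0 | 0 | $C_i$ | $\mathbb Z/2$ | $(\mathbb Z/2)^2$ | $\mathbb Z/2$ | $C_i$ | 0 |
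| $\ell_i(p)$ | $C_i$ | $\mathbb Z/2$ | order 4 | $\mathbb Z/2$ | $C_i$ | 0 | 0 | 0 |

For $i>0$ and $p=2$, keep the entries $C_i$ and replace all others by $0$. Put $g_0=\mathbb Z$ and $\ell_0=0$. For $i<0$ put
$$g_i(p)=L^q_{i+2}(\mathbb F_p),\qquad \ell_i(p)=L^q_{i+3}(\mathbb F_p).$$
Here Wall's group $L^q_m(\mathbb F_p)$ is $W(\mathbb F_p)$ if $p$ is odd and $4\mid m$. It is $\mathbb Z/2$ if $p=2$ and $m$ is even, and it is zero otherwise.

**Theorem B (all homotopy groups).** For all $d,k\ge0$ and $n\ge2$,
$$\pi_k\,\mathcal U(d,n)\cong\bigoplus_{p\mid n}\bigoplus_{j=0}^d g_{k+1-j}(p)^{\binom dj},\qquad \pi_k\mathcal L(d,n)\cong\bigoplus_{p\mid n}\bigoplus_{j=0}^d \ell_{k-j}(p)^{\binom dj},$$
with one exception: **if $p=2$ and $k\le1$, the terms with negative index are omitted.**

The answer for $\mathcal U$ is fully explicit. For $\mathcal L$, the entry "order 4" is the zero-dimensional group $\pi_i\mathcal L(0,p)$, and I do not determine whether it is cyclic. It does not occur when $k\le2$ or $p=2$.

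Let $\mathcal L^{\rm cg}(d,n)$ be the colimit of $\mathcal L(d,n)$ under enlargement of the unit cell (Section 7).

**Theorem C (bulk–boundary correspondence).** We have $\pi_k\mathcal L^{\rm cg}(d,n)\cong\bigoplus_{p\mid n}\ell_{k-d}(p)$, with the same exception. If $n$ is odd, then
$$\mathcal L^{\rm cg}(d,n)\simeq\Omega\,\mathcal L^{\rm cg}(d+1,n)\quad\text{for all }d\ge0.$$
If $n$ is even, there is no such equivalence for any even $d\ge2$.

For odd primes, the formula for $\Omega\mathfrak C(d,p)$ also follows by continuing the recursion used in [GH]. The main new content is the prime 2, together with composite $n$, the higher homotopy groups and Theorem C.

At the prime 2, the negative hermitian K-groups are not homotopy invariant [CHN, Example 6.3.2]. We compute this failure exactly in Section 5. The outcome is consistent with the suggestion in [CHN] that forcing homotopy invariance turns the quadratic and even theories into the symmetric one.

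## 2. Elementary reductions

Write $\mathcal{GL}=GL(R[\Delta^\bullet])$. It embeds in $\mathcal U$ by $a\mapsto\operatorname{diag}(a,a^{*-1})$.

**Lemma 2.1.** Every simplicial module over $\mathbb Z[\Delta^\bullet]$ is contractible.

*Proof.* Its homotopy groups are unital modules over $\pi_0\mathbb Z[\Delta^\bullet]$. This ring is zero, because the 1-simplex $t_0$ joins $0$ and $1$. ∎

**Lemma 2.2.** $\mathcal L$ is a Kan complex, equivalent to the homotopy fibre of $B\mathcal{GL}\to B\mathcal U$.

*Proof.* By the Chinese remainder theorem we may assume $n=p^r$. Let $A=R[\Delta^q]$. Finitely generated projective modules over $A/p$ are free [Sw]. Since $p$ is nilpotent, the same holds over $A$.

A Lagrangian $\Lambda\subset A^{2N}$ is therefore free. It has rank $N$, because $A^{2N}/\Lambda\cong\Lambda^*$. Let the columns of $X$ be a basis of $\Lambda$. Since $\Lambda$ is a summand, there is $Y$ with $X^*\lambda Y=1$.

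Put $\xi=Y^*\eta Y$ and $Y'=Y+X\xi$. Then $X^*\lambda Y'=1$ and
$$Y'^*\lambda Y'=(\xi-\xi^*)+\xi^*-\xi=0.$$
So $(X\,|\,Y')\in U_N(A)$, and $U_N(A)$ acts transitively on $\mathrm{Lag}_N(A)$.

Hence $\mathcal L=\mathcal U/\mathcal S$, where $\mathcal S$ is the stabilizer of the base point. Such a quotient is Kan and is the homotopy fibre of $B\mathcal S\to B\mathcal U$. Every element of $\mathcal S$ is uniquely
$$\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix}\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad h=h^*.$$
The hermitian matrices form a $\mathbb Z[\Delta^\bullet]$-module. By Lemma 2.1, $\mathcal{GL}\to\mathcal S$ is an equivalence. ∎

**Lemma 2.3.** Reduction of coefficients gives equivalences
$$\mathcal U(d,n)\simeq\prod_{p\mid n}\mathcal U(d,p),\qquad \mathcal L(d,n)\simeq\prod_{p\mid n}\mathcal L(d,p).$$

*Proof.* By the Chinese remainder theorem, it suffices to compare $n=p^{r+1}$ with $n=p^r$, for $r\ge1$. Let $A=(\mathbb Z/p^{r+1})[\Gamma][\Delta^q]$ and $I=p^rA$, so that $I^2=0$.

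We first show that $U_N(A)\to U_N(A/I)$ is onto, including when $p=2$. Lift an element of the target to any matrix $v$. Then $E=v^*\lambda v-\lambda$ has entries in $I$, and $E=\xi-\xi^*$ with $\xi=v^*\eta v-\eta$. In particular, the coefficient of $x^0$ in each diagonal entry of $E$ is zero.

Order $\Gamma$ lexicographically. Let $\theta$ be the strictly upper triangular part of $E$, plus those terms of the diagonal entries whose exponent in $\Gamma$ is positive. Then $\theta$ has entries in $I$ and $E=\theta-\theta^*$. The lift $v'=v(1-\lambda^{-1}\theta)$ satisfies
$$v'^*\lambda v'=\lambda+E-\theta+\theta^*=\lambda.$$

The kernel of reduction consists of the matrices $1+Z$, where $Z$ has entries in $I$ and $Z^*\lambda+\lambda Z=0$. It is a $\mathbb Z[\Delta^\bullet]$-module, hence contractible. A surjection of simplicial groups with contractible kernel is an equivalence.

The same conclusion holds for $\mathcal{GL}$, where every lift is invertible. Lemma 2.2 then gives it for $\mathcal L$. ∎

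### Comparison with [GH]

In [GH], a loop is an element $\alpha\in\mathrm{Lag}(R[T])$ with both ends at the base point. A homotopy is an element of $\mathrm{Lag}(R[T,\tau])$ that is constant at $T=0$ and $T=1$.

Triangulating the square turns such a homotopy into a simplicial one. Conversely, a 2-simplex $\sigma$ whose face $t_0=0$ is constant gives the homotopy $\sigma(1-T,\,T(1-\tau),\,T\tau)$ between its other two faces. Since $\mathcal L$ is Kan, the homotopy classes in [GH] are exactly the elements of $\pi_1\mathcal L$.

The group laws agree as well. The loop $\alpha\oplus\beta$ is homotopic to the concatenation of $\alpha\oplus *$ and $*\oplus\beta$. The latter is stably homotopic to $\beta$, because even permutation matrices lie in the identity component of $\mathcal{GL}$.

For odd $p$, [GH] also divide by the image of $K_1(R)=\mathbb F_p^\times\times\Gamma$. In their notation a unit $a$ maps to $[R;1,\bar aa]$. This is zero for $a\in\Gamma$, so the image already comes from $d=0$. Their reduced group is therefore our $\Omega\mathfrak C(d,p)$.

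From now on, $n=p$ is prime.

## 3. Results used from the literature

Let $K(A)$ be connective K-theory. Let $G(A)$ and $L(A)$ be the Grothendieck–Witt and L-theory spectra of perfect $A$-complexes with the *genuine even skew-hermitian* Poincaré structure of [C2, C3]. On projective modules, its forms are those of the shape $\xi-\xi^*$, such as $\lambda$. Write $G^{[r]}$ for the theory with this structure shifted $r$ times, and put
$$F(A)=\operatorname{fib}\big(\mathrm{hyp}:K(A)\to G(A)\big).$$
Throughout, $P$ denotes a polynomial ring over $\mathbb F_p$ in finitely many variables, with trivial involution.

**(F1) Comparison** [HS]. The space $\Omega^\infty G(A)$ is naturally the group completion of the groupoid of unimodular even skew-hermitian forms, compatibly with the hyperbolic functor. Hyperbolic forms are cofinal, so
$$\Omega^\infty\tau_{\ge1}G(A)\simeq BU(A)^+.$$
Likewise, by the periodicity theorem of [C2], $\Omega^\infty G^{[2]}(A)$ is the group completion of the groupoid of nonsingular quadratic forms.

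**(F2) Fibre sequences** [C2, Main Theorem]. There are natural fibre sequences
$$K_{hC_2}\to G\to L,\qquad G^{[r-1]}\xrightarrow{\rm fgt}K\xrightarrow{\rm hyp}G^{[r]}.$$
Moreover [C3], $\pi_tG(A)\cong L^q_{t+2}(A)$ naturally for $t<0$, and $\pi_tL(A)[\frac12]\cong L^q_{t+2}(A)[\frac12]$ for all $t$. If $2$ is invertible in $A$, then $G^{[r]}(A)$ is 4-periodic in $r$.

**(F3) Homotopy invariance.** The map $K(\mathbb F_p)\to K(P)$ is an equivalence [We]. The map $\pi_tG(\mathbb F_p)\to\pi_tG(P)$ is bijective for all $t$ if $p$ is odd [CHN, Theorem 6.3.1]. If $p=2$, it is bijective for $t\ge0$, by Schlichting's homotopy invariance of symplectic K-theory [Sc, Corollary 1.3].

**(F4) Laurent extensions.** Multiplication by an element of $\Gamma$ is an isometry of every form extended from $A$ to $A[\Gamma]$. This defines assembly maps
$$B\Gamma_+\otimes E(A)\to E(A[\Gamma]),\qquad E=K,\ L,\ G,\ F,$$
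natural in $A$. For regular Noetherian $A$, they are equivalences for $E=K$ and $E=L$.

For $K$ this is Quillen's fundamental theorem [We]. For $L$ it is the Shaneson–Ranicki splitting, applied one variable at a time. By [C3], $\pi_tL(A)$ is Ranicki's non-periodic symmetric group $L^{t-2}(A)$, and the splitting for these groups is due to Ranicki and Milgram–Ranicki [Ra, MR].

The splitting is proved for all Poincaré categories in [C4]. In that language, tensoring our structure with the circle gives the even structure on $A[x^{\pm1}]$. The reason is that $A[x^{\pm1}]/A$ is an induced $C_2$-module, so the linear parts agree. Regularity makes the K-theoretic decorations irrelevant.

**(F5) Elementary generation** [St]. For a simply connected simple Chevalley group $H$ of rank at least 2, the group $H(P)$ is generated by root elements. We use $H=Sp_{2N}$ and $H=\mathrm{Spin}_{2N}$.

**(F6) Finite fields** [Q, Fr, FP]. For $i>0$, the group $K_i(\mathbb F_p)$ is $C_i$ if $i$ is odd and zero if $i$ is even. For $i\ge0$,
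$$KSp_i(\mathbb F_p)=\pi_iG(\mathbb F_p)=g_i(p).$$
For odd $p$ and $i>0$, the orthogonal groups $KO_i(\mathbb F_p)=\pi_iG^{[2]}(\mathbb F_p)$ are, for $i\equiv1,2,\dots,8\pmod 8$ respectively,
$$(\mathbb Z/2)^2,\quad \mathbb Z/2,\quad C_i,\quad 0,\quad 0,\quad 0,\quad C_i,\quad \mathbb Z/2.$$

## 4. Reduction to truncated spectra

Put $P_\bullet=\mathbb F_p[\Delta^\bullet]$ and $A_\bullet=P_\bullet[\Gamma]$. Bars denote geometric realization. Truncations inside the bars are taken in each simplicial degree.

**Proposition 4.1.** There are equivalences
$$\mathcal U(d,p)\simeq\Omega^\infty\big|\tau_{\ge0}\Sigma^{-1}G(A_\bullet)\big|,\qquad \mathcal L(d,p)\simeq\Omega^\infty\big|\tau_{\ge0}F(A_\bullet)\big|.$$

*Proof.* We follow the usual comparison of Karoubi–Villamayor and Quillen K-theory [We, IV.11].

By (F1), the maps $BU(A_q)\to\Omega^\infty\tau_{\ge1}G(A_q)$ are acyclic. On connective spectra, $\Omega^\infty$ commutes with realization. We obtain a map
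$$B\mathcal U\to\Omega^\infty|\tau_{\ge1}G(A_\bullet)|.\tag{1}$$
By the skeletal spectral sequence, (1) is a homology isomorphism for every local system on the target. So it is acyclic. An acyclic map has perfect kernel on $\pi_1$, and it is an equivalence if that kernel is trivial. It therefore suffices to show that $\pi_0\mathcal U$ is abelian.

Even permutation matrices are products of elementary matrices $e_{ij}(a)$, and $e_{ij}(Ta)$ joins $e_{ij}(a)$ to $1$. Given $u,v\in U_N(R)$ with $N$ even, an even permutation conjugates $v\oplus1$ to $1\oplus v$. The latter commutes with $u\oplus1$. Thus $\pi_0\mathcal U$ is abelian, (1) is an equivalence, and looping gives the first claim.

The same argument gives $B\mathcal{GL}\simeq\Omega^\infty|\tau_{\ge1}K(A_\bullet)|$, compatibly with hyp. Realization of spectra preserves fibres, so Lemma 2.2 gives
$$\mathcal L\simeq\Omega^\infty\big|\operatorname{fib}\big(\tau_{\ge1}K(A_\bullet)\to\tau_{\ge1}G(A_\bullet)\big)\big|.$$
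The map $K_0(A_q)=\mathbb Z\to\pi_0G(A_q)$ is injective, as one sees from ranks. Hence this fibre is $\tau_{\ge0}F(A_\bullet)$. ∎

The K-theory assembly map is $C_2$-equivariant, with trivial action on $B\Gamma$. By (F4), assembly is therefore an equivalence for $K_{hC_2}$ and for $L$. By (F2), it is an equivalence for $G$ and $F$.

The torus $B\Gamma$ splits stably as $\Sigma^\infty_+B\Gamma\simeq\bigoplus_j(S^j)^{\oplus\binom dj}$. Proposition 4.1 now gives
$$\pi_k\,\mathcal U(d,p)\cong\bigoplus_j\Big(\pi_{k+1-j}\big|\tau_{\ge1-j}G(P_\bullet)\big|\Big)^{\binom dj},\tag{2}$$
$$\pi_k\mathcal L(d,p)\cong\bigoplus_j\Big(\pi_{k-j}\big|\tau_{\ge-j}F(P_\bullet)\big|\Big)^{\binom dj}.\tag{3}$$
In each formula, the summand $j=0$ is the image of the zero-dimensional space.

For $p=2$ the truncations do not commute with realization. This is the source of the exception in Theorem B.

## 5. Quadratic forms over polynomial rings in characteristic two

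In this section $p=2$. The groups $L^q_m(P)$ are then naturally 2-periodic in $m$. In even degrees they equal the Witt group $W_q(P)$ of nonsingular quadratic forms. Let $O(P)$ be the stable orthogonal group of the hyperbolic quadratic forms.

**Lemma 5.1.** The abelianization of $O(P)$ is $\mathbb Z/2$, generated by the swap of the two coordinates of a hyperbolic plane. Moreover, $L^q_m(P)=0$ for odd $m$.

*Proof.* Let $N\ge4$. Since $\operatorname{Spec}P$ is connected, the Dickson invariant is a homomorphism $O_{2N}(P)\to\mathbb Z/2$. It is nonzero on the swap, and its kernel is $SO_{2N}(P)$.

We have $P^\times=1$ and $\operatorname{Pic}P=0$. The Kummer sequence gives $H^1_{\rm fppf}(P,\mu_2)=0$, so $\mathrm{Spin}_{2N}(P)\to SO_{2N}(P)$ is onto. By (F5) and the Chevalley commutator formula, $\mathrm{Spin}_{2N}(P)$ is perfect. Hence $SO_{2N}(P)$ is perfect, which proves the first claim.

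Projective $P$-modules are free. So, by Wall's description of the odd L-groups, $L^q_1(P)$ is an abelian quotient of $O(P)$ in which the swap is trivial. It therefore vanishes. ∎

Let $S\subset P$ be the subring of squares. Put
$$M(P)=P\otimes_SP,\qquad \overline M(P)=\operatorname{Sym}^2_S(P),$$
and write $a\cdot b$ for the image of $a\otimes b$ in $\overline M(P)$.

The expression $a\cdot ab^2=b^2(a\cdot a)$ is additive in each variable, because the characteristic is 2. It is also $S$-balanced: the pairs $(c^2a,b)$ and $(a,c^2b)$ both give $c^4b^2(a\cdot a)$. So there are additive maps $\Phi,\wp:M(P)\to\overline M(P)$ with
$$\Phi(a\otimes b)=a\cdot ab^2,\qquad \wp(a\otimes b)=a\cdot b+a\cdot ab^2.$$
Let $[a,b]$ denote the nonsingular form $ax^2+xy+by^2$.

**Proposition 5.2.** The sequence
$$0\to\mathbb Z/2\xrightarrow{\,1\mapsto1\otimes1\,}M(P)\xrightarrow{\ \wp\ }\overline M(P)\xrightarrow{\,a\cdot b\mapsto[a,b]\,}W_q(P)\to0$$
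is exact. It is natural for all homomorphisms between polynomial rings over $\mathbb F_2$.

Presentations of this kind are known as generalized Arf invariants. See Bak [Ba], Kato [Ka] for fields, and Wolters [Wo]. We give a direct proof.

*Proof.* Naturality is clear from the formulas.

*Step 1: changes of basis.* Every unimodular alternating form over $P$ has a symplectic basis $(e_i,f_i)$. Indeed, one splits off a hyperbolic plane and inducts, using that the complement is projective and hence free. So every nonsingular quadratic form $Q$ is an orthogonal sum of forms $[Q(e_i),Q(f_i)]$.

The swap $e\leftrightarrow f$ gives $[a,b]\cong[b,a]$. The change $e\mapsto e+cf$ gives
$$[a,b]\cong[a+c+c^2b,\ b].\tag{i}$$
The change $e\mapsto e+ce'$, $f'\mapsto f'+cf$ gives
$$[a,b]\perp[a',b']\cong[a+c^2a',\ b]\perp[a',\ b'+c^2b].\tag{ii}$$
Up to swaps, these changes are all the root elements of $Sp_{2N}$.

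*Step 2: the map to $W_q(P)$.* By (i) with $c=a$, the form $[a,0]$ is hyperbolic. Taking $b'=c^2b$ in (ii) then gives, in $W_q(P)$,
$$[a,b]+[a',c^2b]=[a+c^2a',b].$$
With $c=1$ this is additivity in the first variable. With $a=0$ it is $S$-balance. Together with symmetry, these show that $a\cdot b\mapsto[a,b]$ is well defined. It is onto by Step 1.

Taking $a=0$ in (i) gives $[b,c]+[b,bc^2]=0$. So the map factors through $\operatorname{coker}\wp$.

*Step 3: the inverse.* Set
$$\alpha(Q)=\sum_iQ(e_i)\cdot Q(f_i)\in\operatorname{coker}\wp.$$
Swaps do not change this sum. Move (i) changes it by $c\cdot b+c^2b\cdot b=\wp(b\otimes c)$. Move (ii) changes it by $c^2a'\cdot b+a'\cdot c^2b=0$.

Adding a copy of $[0,0]$, we may assume $N\ge2$. By (F5), $\alpha(Q)$ is then independent of the symplectic basis. It is additive, it vanishes on hyperbolic forms, and $\alpha[a,b]=a\cdot b$. Hence $\operatorname{coker}\wp\cong W_q(P)$.

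*Step 4: the kernel of $\wp$.* The squarefree monomials $m$ form an $S$-basis of $P$. So the elements $m\otimes\mu$, with $\mu$ an arbitrary monomial, form an $\mathbb F_2$-basis of $M(P)$. The elements $\mu^2(m\cdot m')$, with $\{m,m'\}$ unordered, form an $\mathbb F_2$-basis of $\overline M(P)$.

Since $\Phi(m\otimes\mu)=\mu^2(m\cdot m)$, the map $\Phi$ is injective and doubles total degree. The projection $M(P)\to\overline M(P)$ preserves degree. So if $z\in M(P)$ has top degree $e>0$, then $\wp(z)$ has a nonzero component in degree $2e$. In degree zero, $\wp(1\otimes1)=0$. Thus $\ker\wp=\{0,1\otimes1\}$. ∎

**Corollary 5.3.** The simplicial abelian group $W_q(\mathbb F_2[\Delta^\bullet])$ has $\pi_2\cong\mathbb Z/2$. All its other homotopy groups vanish.

*Proof.* Let $c\in P_q$ act on $M(P_q)$ and $\overline M(P_q)$ as multiplication by $c^2\in S$. This makes both into simplicial $P_\bullet$-modules, so both are contractible by Lemma 2.1. The two short exact sequences in Proposition 5.2 give
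$$\pi_sW_q(P_\bullet)\cong\pi_{s-1}(\operatorname{im}\wp)\cong\pi_{s-2}(\mathbb Z/2),$$
where $\mathbb Z/2$ is the constant simplicial group. ∎

## 6. Proofs of Theorems A and B

By Lemma 2.3, it suffices to evaluate (2) and (3) for each prime $p$.

For every $p$, unimodular alternating forms over $P$ are hyperbolic, as in Step 1 above. So $K_0(P)\to\pi_0G(P)$ is bijective. Together with (F2), this gives
$$\pi_{-1}F(P)=0,\qquad \pi_tF(P)\cong L^q_{t+3}(P)\quad(t\le-2).\tag{4}$$
By (F3) and the five lemma, $\pi_tF(P)\cong\pi_tF(\mathbb F_p)$ for $t\ge0$.

### 6.1 The non-negative coefficients

Write $F_i=\pi_iF(\mathbb F_p)$. We show that $F_i=\ell_i(p)$ for $i\ge0$. There is an exact sequence
$$K_{i+1}\to KSp_{i+1}\to F_i\to K_i\to KSp_i,\tag{a}$$
which gives $F_0=0$. Now let $i>0$.

Suppose $p=2$. The groups $K_i$ and $KSp_i$ have odd order, and $L(\mathbb F_2)[\frac12]=0$. By (F2), $K_i\to KSp_i$ is onto. Comparing orders, its kernel is $C_i$ for $i\equiv1\pmod4$ and zero otherwise. By (a), this kernel is $F_i$.

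Suppose $p$ is odd. Since $F=G^{[-1]}$ and $G^{[-2]}\simeq G^{[2]}$, there is a second exact sequence
$$KO_i\to K_i\to F_i\to KO_{i-1}\to K_{i-1}.\tag{b}$$
We use (F6) and go through the residues of $i$ modulo 8.

- For $i\equiv0$ and $i\equiv1$, sequence (a) gives $0$ and $C_i$.
- For $i\equiv5$ and $i\equiv6$, sequence (b) gives $C_i$ and $0$.
- For $i\equiv7$, the map $K_i\to KSp_i$ is onto because $F_{i-1}=0$. It is then bijective, and (a) gives $F_i=0$.
- For $i\equiv2$, the group $F_i$ is cyclic by (a). By (b) it is the kernel of a map from $(\mathbb Z/2)^2$ to a cyclic group. So $F_i=\mathbb Z/2$.
- For $i\equiv4$, the group $F_i$ is cyclic by (b). By (a) it is the cokernel of a map from a cyclic group to $(\mathbb Z/2)^2$. So $F_i=\mathbb Z/2$.
- For $i\equiv3$, the map $K_i\to KSp_i$ has cokernel $F_{i-1}=\mathbb Z/2$. Its source and target have equal order, so its kernel has order 2. By (a), $F_i$ has order 4.

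### 6.2 Odd primes

By (F3), the simplicial spectra $G(P_\bullet)$ and $F(P_\bullet)$ are constant. The groups in (2) and (3) are therefore $\pi_{k+1-j}G(\mathbb F_p)$ and $\pi_{k-j}F(\mathbb F_p)$. By (F2), (F6), (4) and §6.1, these are $g_{k+1-j}(p)$ and $\ell_{k-j}(p)$.

### 6.3 The prime 2

For $E=G$ or $E=F$, and $a\le0$, there is a convergent spectral sequence
$$E^2_{s,t}=\pi_s\big(\pi_tE(P_\bullet)\big)\ \Longrightarrow\ \pi_{s+t}\big|\tau_{\ge a}E(P_\bullet)\big|,\qquad s\ge0,\ t\ge a.$$
The simplicial groups $\pi_tE(P_\bullet)$ are constant for $t\ge0$. For $t<0$ they are given by (F2), (4) and Lemma 5.1. By Corollary 5.3, the only possible nonzero terms are:

- $E^2_{0,t}=\pi_tE(\mathbb F_2)$ for $t\ge0$;
- for $E=G$, $E^2_{2,t}=\mathbb Z/2$ for even $t$ with $a\le t\le-2$;
- for $E=F$, $E^2_{2,t}=\mathbb Z/2$ for odd $t$ with $a\le t\le-3$.

The only possible differentials are $E^2_{2,t}\to E^2_{0,t+1}$ with $t+1<0$. Their targets vanish, so the spectral sequence collapses.

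In (3), take $a=-j$ and total degree $i=k-j$. If $i\ge0$, we get $\ell_i(2)$. If $i<0$, we get $\mathbb Z/2$ exactly when $i$ is odd and $i-2\ge-j$, and zero otherwise. The inequality says $k\ge2$. This proves Theorem B for $\mathcal L$.

In (2), take $a=1-j$ and $i=k+1-j$. If $i>0$, we get $g_i(2)$. If $i<0$, we get $\mathbb Z/2$ exactly when $i$ is even and $k\ge2$. If $i=0$ and $k\le1$, we get $\mathbb Z$.

There remains the case $i=0$ and $k\ge2$, where $a\le-2$. By the spectral sequence, the group is independent of such $a$. Letting $a\to-\infty$ identifies it with the middle term of an extension
$$0\to\pi_0G(\mathbb F_2)=\mathbb Z\to\pi_0|G(P_\bullet)|\to\mathbb Z/2\to0.\tag{5}$$

**Lemma 6.1.** The rank map $\pi_0|G(P_\bullet)|\to\pi_0|K(P_\bullet)|=\mathbb Z$ is an isomorphism.

*Proof.* It maps the subgroup in (5) isomorphically onto $2\mathbb Z$, so it suffices to show that it is onto. By (F2), this amounts to showing that
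$$\mathrm{hyp}:K_0(\mathbb F_2)\to\pi_0|G^{[1]}(P_\bullet)|$$
is zero. This map factors through $\pi_0G^{[1]}(\mathbb F_2)$.

The boundary map $\pi_1G^{[2]}(\mathbb F_2)\to\pi_0G^{[1]}(\mathbb F_2)$ is onto, because $K_0(\mathbb F_2)\to\pi_0G^{[2]}(\mathbb F_2)$ is injective. By (F1) and Lemma 5.1, its source is generated by the swap. By naturality, it suffices to show that the swap vanishes in $\pi_1|G^{[2]}(P_\bullet)|$.

Let $\mathcal Q_q$ be the groupoid of nonsingular quadratic forms over $P_q$. We show that the swap is already a null-homotopic loop in $|\mathcal Q_\bullet|$.

Consider the object $x^2+xy+t_0t_1y^2$ of $\mathcal Q_2$. Its faces $t_0=0$ and $t_1=0$ are constant at $Q_0=x(x+y)$. So its third face,
$$Q_1=x^2+xy+(t+t^2)y^2,$$
is a null-homotopic loop.

The substitution $(x,y)\mapsto(x+ty,y)$ is an isometry from $Q_1$ to the constant form $Q_0$. It gives a square in $|\mathcal Q_\bullet|$. Two opposite sides are $Q_1$ and the constant loop. The other two sides are the values of the isometry at $t=0$ and $t=1$.

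At $t=0$ the isometry is the identity. At $t=1$ it exchanges $x$ and $x+y$, so it is the swap of the hyperbolic plane $Q_0$. Hence the swap is null-homotopic. ∎

The remaining group is thus $\mathbb Z=g_0(2)$. This completes the proof of Theorem B. ∎

### 6.4 Proof of Theorem A

For odd $p$ we have $\ell_1(p)\cong\mathbb F_p^\times$ and $\ell_0(p)=0$. For $j\ge2$, the group $\ell_{1-j}(p)=L^q_{4-j}(\mathbb F_p)$ is $W(\mathbb F_p)$ if $4\mid j$ and zero otherwise. Passing to $\Omega\mathfrak C$ removes the summand $j=0$.

For $p=2$ we have $\ell_0=\ell_1=\ell_2=0$. The negative terms are omitted for $k\le1$, so $\pi_0\mathcal L$ and $\pi_1\mathcal L$ vanish. For $k=2$, each odd $j\ge3$ contributes $(\mathbb Z/2)^{\binom dj}$. For $d\ge1$ these binomial coefficients sum to $2^{d-1}-d$. ∎

## 7. Coarse-graining and the proof of Theorem C

Let $\Gamma'\subset\Gamma$ have finite index. Enlarging the unit cell means restricting scalars from $P[\Gamma]$ to $P[\Gamma']$ and composing forms with the coefficient projection $P[\Gamma]\to P[\Gamma']$. This sends the standard form on $N$ qudits per cell to the standard form on $N[\Gamma:\Gamma']$ qudits per cell. The same construction works over $\mathbb Z/n$.

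Define $\mathcal L^{\rm cg}(d,n)$ as the colimit of the resulting maps along the subgroups $\Gamma_m=m!\,\Gamma$. These maps are compatible with Lemma 2.3 and Proposition 4.1. So we may take $n=p$, and then
$$\mathcal L^{\rm cg}(d,p)\simeq\Omega^\infty\big|\tau_{\ge0}\operatorname*{colim}_mF(P_\bullet[\Gamma_m])\big|.$$
We show that only the top cell of the torus survives. This is a spectrum-level version of the coarse-graining step in [Ha].

*Restriction is the transfer.* A free $\Gamma$-set $Z$ with finitely many orbits defines a duality-preserving functor $V\mapsto V\otimes\mathbb Z[Z]$, from projective $P$-modules to projective $P[\Gamma]$-modules. This is natural in $P$ and takes disjoint unions to orthogonal sums.

By the Barratt–Priddy–Quillen theorem, the groupoid of such sets has K-theory spectrum $\Sigma^\infty_+B\Gamma$. The resulting pairing with $F(P)$ is the assembly map.

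Restriction of scalars takes the functor attached to $Z$ to the functor attached to $Z|_{\Gamma'}$. Restriction of sets induces the covering transfer
$$\mathrm{tr}:\Sigma^\infty_+B\Gamma\to\Sigma^\infty_+B\Gamma'.$$
Under assembly, coarse-graining is therefore $\mathrm{tr}\otimes1$. Hence, naturally in $P$,
$$\operatorname*{colim}_mF(P[\Gamma_m])\simeq X\otimes F(P),\qquad X=\operatorname*{colim}_m\Sigma_+^\infty B\Gamma_m.$$

*The lower cells disappear.* For the cover of tori given by $c\Gamma\subset\Gamma$, the projection is multiplication by $c^j$ on $H_j$. Its composite with the transfer is $c^d$. So the transfer is $c^{d-j}$.

It follows that $H_d(X)=\mathbb Z$, and that $H_j(X)$ is a rational vector space for $j<d$. The top cell gives a map $S^d\to X$ whose cofibre is connective with rational homology groups. This cofibre is thus a rational spectrum.

All homotopy groups of $F(P)$ are torsion, by Sections 5 and 6. So its tensor product with a rational spectrum vanishes. We conclude that $X\otimes F(P)\simeq\Sigma^dF(P)$ naturally, and
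$$\mathcal L^{\rm cg}(d,p)\simeq\Omega^\infty\big|\tau_{\ge0}\Sigma^dF(P_\bullet)\big|.$$
Its homotopy groups are the summand $j=d$ of (3), as claimed.

For odd $p$ this space is $\Omega^\infty\Sigma^dF(\mathbb F_p)$. This gives the $\Omega$-spectrum for odd $n$.

For even $n$ and even $d\ge2$, the formula gives
$$\pi_2\mathcal L^{\rm cg}(d+1,n)\cong\pi_1\mathcal L^{\rm cg}(d,n)\oplus\mathbb Z/2.$$
These groups are finite, so $\mathcal L^{\rm cg}(d,n)\not\simeq\Omega\mathcal L^{\rm cg}(d+1,n)$. ∎

Coarse-graining is needed even for odd $p$. For example, $\Omega\mathfrak C(5,p)\cong W(\mathbb F_p)^5$, whereas $\pi_0\mathcal L(4,p)\cong W(\mathbb F_p)^4$.

## 8. Two consequences for qubits

**Algebraic homotopy is coarser than circuit equivalence.** Since $\mathcal L(d,2)$ is connected, the map $\pi_0\mathcal{GL}=\mathbb Z^d\to\pi_0\,\mathcal U(d,2)$ is onto. So every translation-invariant qubit Clifford QCA is stably homotopic to a shift. This includes the three-dimensional QCA that is nontrivial modulo Clifford circuits and shifts [Ha]. The underlying reason is the family $x^2+xy+Ty^2$, which joins the hyperbolic plane to the form of Arf invariant one.

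**The predicted group appears for a different notion of loop.** Let $n=p$ be prime. Replace polynomial loops by relations among circuits, in the sense of Quillen K-theory. That is, use $H_2([U(R),U(R)];\mathbb Z)=\pi_2G(R)$.

We have $KSp_1(\mathbb F_p)=KSp_2(\mathbb F_p)=0$, and $K_0(\mathbb F_p)\to KSp_0(\mathbb F_p)$ is onto. The assembly equivalence and (F2) therefore give
$$\pi_2G(R)\big/\mathrm{hyp}\,K_2(R)\cong\bigoplus_{j\ge3}L^q_{4-j}(\mathbb F_p)^{\binom dj}.$$
For odd $p$ this is $\Omega\mathfrak C(d,p)$. For $p=2$ and $d=4$ it is $\mathbb Z/2$, the group Geiko and Hu expected. The two notions of loop thus give the same reduced group at odd primes and different groups for qubits.
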